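# Exact depth distribution of the "snow dune" model and heat flux bounds for all random mound topographies on sea ice

Claude

*Autonomous unpublished manuscript*

## Abstract

The growth and melt of sea ice depend on how snow is distributed over it. The "snow dune" model of Popović et al. [1] describes snow on flat ice by its mean, variance and correlation length, but its predictions rest on a fitted depth distribution and a fitted heat flux. In this paper we replace both fits by proofs, and we extend the theory to randomly placed mounds of arbitrary shape and size. We find the depth distribution of the model exactly. It is close to the gamma distribution of shape $k$ used so far, with an error that we bound with the best asymptotic constant, but its thin-snow exponent is $2k/3$ instead of $k$. We give a variant that is exactly gamma distributed and has the same correlation function. For a broad class of mounds, we then show that the three-dimensional conductive heat flux lies between a gamma average and a Poisson average plus an explicit term in the mean-square slope. With the published model parameters of three field sites, this fixes the flux to within ±2%. Without the slope, the three statistics do not fix it: covers that share them can differ in flux by more than 50%. Finally, we solve the early melt pond equations by quadrature and correct the criterion for pond-free ice.

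## I. Introduction

Snow slows the growth of Arctic sea ice in winter and decides where melt ponds appear in summer. Both effects are nonlinear in snow depth, which varies strongly over a few meters. Climate models cannot resolve this variation, so they need to know which few statistics of the snow cover control its effects.

Popović et al. [1] represented the cover as a sum of randomly placed Gaussian mounds. This model matched LiDAR scans of flat ice, and they proposed that the mean, variance and correlation length characterize such snow completely. Three steps of their analysis were numerical. They fitted the model's depth distribution by a gamma distribution. They tested its insensitivity to mound shape on a few examples. They also fitted the effect of horizontal heat conduction to simulations in which heat moves only vertically through the snow.

Later work on these questions has been observational or computational. Mallett et al. [2] and Huang et al. [3] fitted distributions to large collections of depth transects, and found a standard deviation of 0.4 to 0.5 times the mean. Zampieri et al. [4] simulated observed transects and found that omitting horizontal conduction underestimates the flux by 10% or more. Clemens-Sewall et al. [5] found with finite elements that, on level ice, horizontal conduction is tied to sub-meter roughness. These studies treat particular surfaces. To our knowledge, there has been no proof that any small set of statistics determines the flux to a stated accuracy.

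In this paper we give such a proof. We first solve the model of [1] exactly and find the extreme depth distributions of a broad class of mound models. We then bound the flux by four statistics, allowing horizontal conduction in both snow and ice. This bound, Eq. 15, is our main result. We also show that the three statistics of [1] are not enough. The paper is analytical and uses no new data or simulations.

Section II defines the topographies and section III gives their statistics. Section IV relates these to published measurements. Section V treats heat transport and section VI treats melt ponds. Sections VII and VIII contain the discussion and conclusions. The proofs are in the Supplementary Information (SI).

## II. Random mound topographies

A *random mound topography* is a snow depth of the form

$$h(\mathbf x)=\sum_i g_i(\mathbf x-\mathbf x_i).\tag{1}$$

The centers $\mathbf x_i$ form a Poisson process of density $\lambda$ in the plane. The $g_i$ are independent copies of a random nonnegative Lipschitz function $g$. We write $\langle\cdot\rangle$ for averages over topographies and $E$ for other expectations. We assume that $E\int\sup_{|\mathbf y'-\mathbf y|\le1}(g+|\nabla g|)(\mathbf y')\,d\mathbf y<\infty$, so that $h$ is locally Lipschitz. We also assume that the mean, variance and mean-square slope,

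$$m=\langle h\rangle,\qquad \sigma^2=\langle h^2\rangle-m^2,\qquad s^2=\langle|\nabla h|^2\rangle,$$

are finite and positive. We set $\Sigma=\sigma/m$, $k=\Sigma^{-2}$ and $h_0=\sigma^2/m$. The correlation length $l_0$ is the distance at which the correlation function equals $1/e$. Throughout, $G_a$ is a gamma variable of shape $a$ and unit scale, and $N_a$ is a Poisson variable of mean $a$.

The "snow dune" model [1] on an infinite domain has $g=a\,e^{-|\mathbf y|^2/2r^2}$, with $r$ exponential of mean $r_0$, $a=h_m r/r_0$ and $\lambda=\rho/r_0^2$. In it, $k=6\pi\rho$, $h_0=2h_m$ and $l_0=\xi_0r_0$ with $\xi_0\approx9.37$.

The mounds affect the depth distribution through a single random variable. Pick a snow grain at random, and let $U$ be the thickness of its own mound at its location:

$$Ef(U)=\frac{\lambda}{m}\,E\int g\,f(g)\,d\mathbf y.\tag{2}$$

Campbell's formulas [6] give $EU=h_0$ and

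$$\langle e^{-th}\rangle=\exp\Big(-\lambda E\!\int(1-e^{-tg})\,d\mathbf y\Big)=\exp\Big(-m\int_0^tEe^{-\tau U}d\tau\Big).\tag{3}$$

In probability theory $U$ is called the additive size-bias increment, and it is known to be exponential exactly when $h$ is gamma distributed [7]. We call a topography *regular* if $U$ is no more variable than an exponential variable, meaning that

$$Ef(U)\le Ef(h_0G_1)\quad\text{for all convex } f.\tag{4}$$

Regularity is easy to check. Let $g(\mathbf y)=a\,\phi(T\mathbf y)$, where $\phi$ is a fixed shape with maximum 1 and $T$ is a random distortion of the plane with constant Jacobian. The height $a$ may depend on $T$ in any way. Let $W$ be the analogue of $U$ for the shape $\phi$. In SI section S1.1, we show that two conditions together imply Eq. 4:

1. The heights, weighted by mound area, have a log-concave density or are all equal.
2. $W$ has a unimodal density and $EW\ge1/2$.

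The second condition holds for Gaussian mounds, for the barchan-like mounds of [1], which are sheared Gaussians, and for cones and pyramids. The first holds when height is proportional to radius and the radii are exponential, Rayleigh, truncated normal or constant. Any anisotropy is allowed.

## III. Statistics of random mound topographies

### A. The "snow dune" depth distribution

Let $\alpha=2k/3$, and let $P$ be the regularized lower incomplete gamma function. We show in SI section S1.2 that the cumulative depth distribution of the "snow dune" model is exactly

$$F(h)=\sum_{n=0}^\infty b_n\,P\Big(\alpha+n,\frac{2h}{h_0}\Big),\qquad nb_n=\alpha(b_{n-1}+b_{n-2}),\tag{5}$$

with $b_0=e^{-k}$ and $b_{-1}=0$. Its Laplace transform is

$$L(t)\equiv\langle e^{-2th/h_0}\rangle=(1+t)^{-\alpha}\exp\Big[\frac{\alpha}{1+t}+\frac{\alpha}{2(1+t)^2}-k\Big].$$

The gamma distribution with the same mean and variance is $F_\Gamma(h)=P(k,h/h_0)$. It has skewness $2\Sigma$ and vanishes like $h^k$ at small depth. The exact distribution has skewness $5\Sigma/3$ and more thin snow:

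$$F(h)\sim\frac{e^{-k}}{\Gamma(\alpha+1)}\Big(\frac{2h}{h_0}\Big)^{2k/3}\quad\text{as } h\to0.\tag{6}$$

The two are nevertheless close in the Kolmogorov–Smirnov (KS) distance. For every $k>3/2$ (SI section S1.3),

$$\sup_h|F-F_\Gamma|\le\frac{8^{3/(k+3)}}{18\sqrt{6\pi}}\,\frac{\Gamma(k/3-1/2)}{\Gamma(k/3)}.\tag{7}$$

Both sides are asymptotic to $\Sigma/(18\sqrt{2\pi})\approx0.022\,\Sigma$ as $k\to\infty$. This explains the quality of the gamma fit in [1].

### B. An exactly gamma-distributed model

Keep the Gaussian shape, but draw heights and radii independently:

$$a=h_0G_1,\qquad r=r_0G_3,\qquad \lambda=\frac{k}{24\pi r_0^2}.\tag{8}$$

This *gamma dune* model has depth distribution exactly $F_\Gamma$. Its mean, variance, mean-square slope and entire correlation function equal those of the "snow dune" model (SI section S1.2). In both models $s^2=\sigma^2/12r_0^2$. The gamma law is a planar version of a classical property of exponentially decaying shot noise [8, 9]. The price is that height is no longer proportional to width.

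### C. Extreme depth distributions

Let $f$ have three bounded continuous derivatives on $[0,\infty)$, with $f'''\le0$. Examples are the thermal conductance of a snow-covered ice column and the transmitted fraction of light, $e^{-th}$. We show in SI section S1.4 that

$$Ef(h_0G_k)\;\le\;\langle f(h)\rangle\;\le\;Ef(h_0N_k).\tag{9}$$

The upper bound holds for every random mound topography, and the lower bound for every regular one. Neither can be improved within the regular class. Gamma dunes attain the lower bound, and nearly flat-topped mounds of equal height approach the upper bound.

Whatever the sign of $f'''$, every regular topography also satisfies

$$|\langle f(h)\rangle-Ef(h_0G_k)|\le\frac{\sigma^4}{6m}\sup|f'''|.\tag{10}$$

Depth variability changes a smooth average at order $\Sigma^2$. Once the mean and variance are fixed, mound shape, size distribution and the height–width relation together change it only at order $\Sigma^4$.

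## IV. Relation to measured snow topography

Table I lists the parameters reported in [1] for three LiDAR scans by Polashenski et al. [10]. The KS distances between these scans and $F_\Gamma$ were reported as 0.03, 0.01 and 0.03. They are therefore also the distances to the gamma dune model, which fits the measured correlations exactly as well as the original model does. We have not repeated the finite-domain comparison of high moments made in [1].

**Table I.** The first four numerical columns are from [1], and $\eta$ is defined in section V B. The slope is the model value $\sigma/(\sqrt{12}\,r_0)$ and was not measured.

| Site | $\sigma$ (cm) | $r_0$ (m) | $k$ | $\eta$ | $s$ | Bound in Eq. 7 |
|---|---|---|---|---|---|---|
| 2009N | 7.8 | 0.59 | 3.8 | 2.2 | 0.0382 | 0.043 |
| 2009S | 5.4 | 0.56 | 6.2 | 1.9 | 0.0278 | 0.022 |
| 2010 | 4.3 | 0.61 | 9.9 | 1.9 | 0.0203 | 0.013 |

## V. Heat transport through snow and ice

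As in [1], we assume a steady state, constant conductivities $k_s<k_i$ of snow and ice, and fixed temperatures at the ice bottom and the snow surface. Unlike [1], we let heat flow in every direction in both materials. We measure lengths in units of a reference ice thickness $H$, and the flux in units of the flux through bare ice of that thickness. The conductivity $K$ is then 1 in ice and $\kappa=k_s/k_i$ in snow.

Let $\nabla$ denote the horizontal gradient. By the Dirichlet principle, the mean flux through a square $\Omega$ with insulated sides is

$$\Phi_\Omega=\min_\theta\frac1{|\Omega|}\int_\Omega\int K\big[|\nabla\theta|^2+(\partial_z\theta)^2\big]\,dz\,d\mathbf x,\tag{11}$$

where $\theta=0$ on the ice bottom and $\theta=1$ on the snow surface. The large-scale flux $\Phi$ is the limit of $\langle\Phi_\Omega\rangle$ as $\Omega$ grows.

### A. Ice of arbitrary shape

We begin with bounds that also cover deformed ice. Let the ice bottom, ice top and snow top be jointly stationary, locally Lipschitz surfaces $z_b<z_i\le z_s$. A vertical column has resistance $R=z_i-z_b+(z_s-z_i)/\kappa$ and conductance $j=1/R$.

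If heat flowed only vertically, the flux would be $\Phi_v=\langle j\rangle$. The isotherm $\theta$ would lie at height $Z_\theta=z_b+\theta R$ in the ice and $Z_\theta=z_s-\kappa(1-\theta)R$ in the snow. We define

$$D=\Big\langle j\int_0^1|\nabla Z_\theta|^2d\theta\Big\rangle\tag{12}$$

and assume that $\Phi_v$ and $D$ are finite. In SI section S2.1, we prove that

$$\Phi_v\;\le\;\Phi_v+\frac{D^2}{D+D_2}\;\le\;\Phi\;\le\;\Phi_v+D.\tag{13}$$

Here $D_2$ is an explicit average involving curvatures, given in Eq. S3. The bound containing it needs the extra smoothness stated there, while $\Phi_v\le\Phi\le\Phi_v+D$ does not.

Stretching the surfaces horizontally by a factor $\Lambda$ multiplies $D$ by $\Lambda^{-2}$ and $D_2$ by $\Lambda^{-4}$. Hence $D$ is the exact leading contribution of horizontal conduction, with error at most $D_2$. For a single layer on a flat base, $D$ reduces to the gradient correction that Fosco et al. [11] derived for a capacitor.

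### B. Bounds from four statistics

Now let the ice be flat with thickness $H$, and let $\eta=m/\kappa H$. Then $j=(1+\eta h/m)^{-1}$, and Eq. 12 becomes

$$D=\tfrac13\big\langle|\nabla h|^2\,[\,j+(\kappa^{-2}-1)j^4\,]\big\rangle.\tag{14}$$

This depends on the joint distribution of slope and depth, and could be large if steep slopes coincided with thin snow. In SI section S2.2, we show that random placement rules this out: $\langle|\nabla h|^2j^n\rangle\le s^2\langle j^n\rangle$ for mounds of any shape. Together with Eqs. 9 and 13, this gives our main result,

$$\boxed{\;\Phi_\Gamma\;\le\;\Phi\;\le\;J_1+\frac{s^2}{3}\big[J_1+(\kappa^{-2}-1)J_4\big]\;}\tag{15}$$

where

$$\Phi_\Gamma=E\,\frac1{1+\eta G_k/k},\qquad J_n=\sum_{i=0}^\infty\frac{e^{-k}k^i}{i!\,(1+i\eta/k)^n}.$$

The upper bound holds for every random mound topography, and the lower bound for every regular one. No parameter is assumed small. The lower bound is the best possible for every $s$, and the upper bound becomes the best possible as $s\to0$.

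The quantity $\Phi_\Gamma$ is the vertical-conduction estimate of [1]. It is thus the infimum of the flux over all regular covers with the given statistics. Table II shows how little the flux can exceed it.

**Table II.** Equation 15 for the parameters of Table I, with $H=1$ m and $\kappa=0.14/2.034$ as in [1]. The last column is the half-width of the interval relative to its midpoint. It does not include uncertainty in the parameters.

| Site | Uniform snow | Lower bound | $J_1$ | $J_4$ | Upper bound | Half-width |
|---|---|---|---|---|---|---|
| 2009N | 0.3125 | 0.3511 | 0.3601 | 0.0497 | 0.3653 | 2.0% |
| 2009S | 0.3448 | 0.3685 | 0.3713 | 0.0323 | 0.3732 | 0.6% |
| 2010 | 0.3448 | 0.3597 | 0.3608 | 0.0230 | 0.3615 | 0.3% |

For rougher surfaces a second bound can be better. Every random mound topography with $\langle1/h\rangle<\infty$ satisfies

$$\Phi\le\Big[1+\frac{\eta}{(1+s^2/3)\,m\langle1/h\rangle}\Big]^{-1}.\tag{16}$$

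For gamma-distributed depths with $\Sigma<1$, we have $m\langle1/h\rangle=1/(1-\Sigma^2)$. Setting $s=0$ then gives the upper limit $\Phi_h$ of [1], so Eq. 16 extends that limit to horizontal conduction in the snow. With the 2009S values of $k$ and $\eta$, even $s=0.3$ allows only $\Phi\le0.393$.

### C. The "snow dune" model

Let $\Lambda=l_0/H$. For the model of [1], Eq. 13 gives $\Phi=\Phi_v+D+O(\Lambda^{-4})$ at fixed $k$, $\eta$ and $\kappa$. Both terms are single integrals (SI section S2.3):

$$\Phi_v=\int_0^\infty e^{-t}L(\beta t)\,dt,\qquad D=\frac{s^2}{3}\int_0^\infty e^{-t}\Big[1+(\kappa^{-2}-1)\frac{t^3}6\Big]L(\beta t)V(\beta t)\,dt.\tag{17}$$

Here $\beta=\eta/2k$ and $V(t)=2t^{-2}[\ln(1+t)-t/(1+t)]$.

Popović et al. fitted $\Phi-\Phi_v$ by $(\Phi_h-\Phi_v)/(1+c\Lambda)^2$ with $c\approx0.83$. In their setting, our expansion determines $c$ from the limit of large $\Lambda$. To lowest order in $\Sigma$,

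$$c=\frac6{\xi_0}\sqrt{1+\frac1\eta}.\tag{18}$$

This equals 0.91 at $\eta=1$ and 0.78 at $\eta=2$, on either side of the fitted value. It diverges for thin snow, so no constant $c$ is correct for all $\eta$.

### D. Three statistics are not enough

Fix any $m$, $\sigma$ and $l_0$. In SI section S2.4, we construct a sequence of regular, isotropic topographies of Gaussian mounds with these three statistics and exactly gamma-distributed depths, such that

$$\liminf\Phi\ge\frac1{1+\eta/e}.\tag{19}$$

For the 2009S parameters the right side is 0.589, whereas the "snow dune" model has $\Phi<0.374$. The correlation length and the entire depth distribution therefore do not determine the flux.

These examples have very steep small-scale roughness, as Eq. 16 requires, and are not meant as realistic snow. They show that any estimate of the flux needs information about small scales, in line with the simulations of [5].

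## VI. Melt pond evolution on impermeable ice

### A. Solution for stage I

Let $p$ be the pond coverage, $w$ the water level, $\mu>0$ the snow melt rate and $Q(p)\ge0$ the drainage rate. Let $r_s$ be the ratio of snow to ice density and $r_i$ the ratio of ice to water density. For a continuous depth distribution $F$, the equations of [1] for the early, impermeable stage are

$$\dot w=\frac{r_ir_s(1-p)\mu-Q(p)}{1-r_s(1-p)},\qquad p=F(w+\mu t),\qquad w(0)=0.\tag{20}$$

Set $\epsilon=r_s(1-r_i)$. As long as the denominator below is positive, coverage $p$ is reached at time (SI section S3)

$$t(p)=\int_0^{F^{-1}(p)}\frac{1-r_s+r_sF(h)}{\mu[1-\epsilon+\epsilon F(h)]-Q(F(h))}\,dh.\tag{21}$$

By Eq. 6, ponds on the "snow dune" topography initially spread as $p\propto t^{2k/3}$. On gamma dunes they spread as $p\propto t^k$, although the two models have the same mean, variance and correlation function.

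### B. Conditions for pond-free ice

Following [1], we use the non-dimensional water level $\omega=(1-\epsilon)\mu t/[(1-r_s)m]$. Without drainage, the coverage is below a threshold $p^*$ exactly when

$$\omega<\frac1m\int_0^{F^{-1}(p^*)}\frac{1+r_sF/(1-r_s)}{1+\epsilon F/(1-\epsilon)}\,dh.\tag{22}$$

The criterion of [1] replaces the integrand by 1 and $F$ by $F_\Gamma$. The second replacement matters at small $p^*$. For $k=6$, the level at which $F_\Gamma$ gives 1% coverage floods 1.5% of the "snow dune" surface. By Eq. 6, this ratio grows without bound as $p^*\to0$.

There is also a guarantee that does not depend on the mounds. For any random mound topography, any drainage and $\omega\le1$, Eq. 20 implies

$$p\le\exp[-k(1-\omega+\omega\ln\omega)].\tag{23}$$

## VII. Discussion

Our results suggest the following for large-scale studies.

1. For smooth averages on flat ice, the gamma distribution can be used without knowing the shape of the dunes. Equation 10 bounds the error for every regular cover, and Eq. 9 gives its sign.
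2. Surveys intended for heat flux estimates should report the mean-square slope and the resolution at which it was measured. Real slopes may exceed the model values in Table I, which would widen the intervals in Table II.
3. On deformed ice, Eq. 13 bounds the flux directly from measured interfaces, without solving the heat equation. The bounds will be wide near steep keels.
4. The first appearance of ponds is more sensitive to the model than the heat flux is. Testing a pond-free criterion requires measurements of the thinnest snow.

The bounds assume constant conductivities, a steady state and an isothermal snow surface. Equations 15 and 16 also assume independent placement of mounds. Whether real snow meets these assumptions is an empirical question. We have not determined the best possible upper bound at a fixed $s>0$.

## VIII. Conclusions

We found the exact depth distribution of the "snow dune" model, bounded its distance to the gamma distribution, and gave a variant for which the gamma distribution is exact. Among regular mound topographies with given mean and variance, the gamma and Poisson distributions are the two extremes. The mean, variance and correlation length do not determine the conductive heat flux. The mean, variance and mean-square slope confine it to an explicit interval, which is narrow at the published parameters of flat Arctic ice.

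---

# Supplementary Information

## S1. Statistics of the topographies

We write $X\preceq Y$ if $Ef(X)\le Ef(Y)$ for all convex $f$.

### S1.1. Proof of the criterion for Eq. 4

We use the crossing criterion of Karlin and Novikoff [12]. Suppose that $X$ and $Y$ have equal means, and that the density of $X$ minus that of $Y$ is nonnegative on an interval and nonpositive outside it. Then $X\preceq Y$. This follows by subtracting from $f$ its chord over that interval.

Changing variables to $T\mathbf y$ in Eq. 2 gives $U=A W$. Here $A$ is the height weighted by mound volume, and it is independent of $W$.

The density of $A$ is proportional to $a$ times the area-weighted density of heights. By condition 1, the ratio of the densities of $A/EA$ and $G_2/2$ is log-concave, so it exceeds 1 on an interval. Hence $A/EA\preceq G_2/2$. For equal heights this is Jensen's inequality.

By condition 2, $W/EW$ has a unimodal density supported in $[0,2]$, which exceeds $1/2$ on an interval. Hence $W/EW\preceq2W_0$, where $W_0$ is uniform on $[0,1]$.

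Conditioning on one factor at a time gives $U/h_0\preceq G_2W_0$. The last variable has density $\int_u^\infty e^{-z}dz=e^{-u}$, which proves Eq. 4.

For a Gaussian, the area of $\{\phi>w\}$ is proportional to $\ln(1/w)$, so $W$ is uniform. For a cone or pyramid it is proportional to $(1-w)^2$, so $W$ has density $6w(1-w)$. Both satisfy condition 2.

### S1.2. Proof of Eqs. 5 and 6, and properties of the model in Eq. 8

In the "snow dune" model, mound volume is proportional to $r^3$, so $U=h_mG_4W_0$. The density of $U/h_m$ is

$$\int_u^\infty\frac{z^2e^{-z}}6\,dz=\frac13\Big(1+u+\frac{u^2}2\Big)e^{-u}.$$

Since $m/h_m=2k$, Eq. 3 shows that $\psi=-\ln L$ satisfies

$$\psi'(t)=\alpha\big[(1+t)^{-1}+(1+t)^{-2}+(1+t)^{-3}\big],\qquad\psi(0)=0.\tag{S1}$$

Integration gives the stated $L$. With $x=1/(1+t)$, it reads $L=x^\alpha B(x)$, where $B(x)=\exp(\alpha x+\alpha x^2/2-k)=\sum b_nx^n$. The identity $B'=\alpha(1+x)B$ gives the recursion for $b_n$. Each $x^{\alpha+n}$ is the Laplace transform of $G_{\alpha+n}$, which proves Eq. 5. The term $n=0$ gives Eq. 6. The third cumulant is $mEU^2=\frac53mh_0^2$, which gives the skewness.

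If Gaussian mounds have exponential heights of mean $h_0$ independent of their radii, then $U=h_0G_2W_0$ is exponential. Equation 3 gives $\langle e^{-th}\rangle=(1+h_0t)^{-k}$, with $k=2\pi\lambda Er^2$. For Eq. 8, $Er^2=12r_0^2$, as required.

Any sum of isotropic Gaussian mounds has covariance $\pi\lambda E[a^2r^2e^{-l^2/4r^2}]$ at distance $l$, and $s^2=\pi\lambda Ea^2$. In both models the factor $e^{-l^2/4r^2}$ is averaged with weight proportional to $r^4e^{-r/r_0}$, so the correlation functions agree. Substituting the parameters gives $s^2=\sigma^2/12r_0^2$ in both.

### S1.3. Proof of Eq. 7

The gamma distribution corresponds to $\psi_\Gamma(t)=k\ln(1+2t)$. By Eq. S1, the difference $\delta=\psi_\Gamma-\psi$ satisfies

$$\delta'(t)=\frac{2k}3\,\frac{t^2(2+t)}{(1+2t)(1+t)^3}.$$

Put $t=iv$ with $v>0$, and $y=v^2$. Multiplying the three inequalities

$$1+\tfrac y4\le1+\tfrac y2,\qquad1+\tfrac{3y}2\le(1+\tfrac y2)(1+y),\qquad(1+\tfrac{3y}2)^3\le(1+4y)(1+y)^2$$

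shows that

$$|\delta'(iv)|=\frac{4k}3\,y\sqrt{\frac{1+y/4}{(1+4y)(1+y)^3}}\le\frac{4k}3\,\frac{y(1+y/2)}{(1+3y/2)^2}.$$

Integrating in $v$ gives $|\delta(iv)|\le\frac{4k}9v^3/(1+3y/2)$.

Next let $n=k/3$ and $u=y/(1+y)$. Then

$$\operatorname{Re}\psi(iv)=n[\ln(1+y)+5u-2u^2].$$

On $[0,1]$ we have $5u-2u^2\ge\ln(1+5u)$, since the difference vanishes at 0 and has derivative $u[25/(1+5u)-4]\ge0$. Thus $\operatorname{Re}\psi\ge n\ln(1+6y)$. The same bound holds for $\operatorname{Re}\psi_\Gamma=\frac{3n}2\ln(1+4y)$. Therefore

$$|e^{-\psi}-e^{-\psi_\Gamma}|\le\frac{4k}9\,\frac{v^3}{(1+3y/2)(1+6y)^n}\le\frac{4k}9\,\frac{v^3}{(1+by)^{n+1}},\tag{S2}$$

where $b=6\cdot4^{-1/(n+1)}$. The last step is Jensen's inequality for the convex function $x\mapsto\ln(1+ye^x)$.

Fourier inversion gives

$$F(h)-F_\Gamma(h)=\frac1\pi\int_0^\infty\operatorname{Im}\big[e^{2ivh/h_0}\big(e^{-\psi(iv)}-e^{-\psi_\Gamma(iv)}\big)\big]\frac{dv}v.$$

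Equation 7 now follows from Eq. S2 and

$$\int_0^\infty\frac{v^2\,dv}{(1+bv^2)^{n+1}}=\frac{\sqrt\pi\,\Gamma(n-1/2)}{4b^{3/2}\,\Gamma(n+1)}.$$

For sharpness, take $h=m$ and $v=x/\sqrt k$. As $k\to\infty$, $\sqrt k$ times the bracket tends to $-\frac49ix^3e^{-2x^2}$. For $k\ge6$, Eq. S2 bounds it by $\frac49x^3(1+x^2)^{-2}$. By dominated convergence,

$$\sqrt k\,|F(m)-F_\Gamma(m)|\to\frac4{9\pi}\int_0^\infty x^2e^{-2x^2}dx=\frac1{18\sqrt{2\pi}}.$$

The right side of Eq. 7, multiplied by $\sqrt k$, has the same limit.

### S1.4. Proof of Eqs. 9 and 10

Equation 9 is a comparison in the 3-convex order [13]. We prove it by interpolating between generators, a standard method for comparing Lévy processes [14].

Let $U_0\preceq U_1$ be positive with finite variance. Let $X^0$ and $X^1$ be independent increasing Lévy processes without drift, with jump measures $m\,u^{-1}\Pr(U_i\in du)$. At time 1, $X^i$ has the distribution that Eq. 3 assigns to $U_i$. Put $Y_t=X^0_{1-t}+X^1_t$. The generators of the two processes give

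$$\frac d{dt}Ef(Y_t)=m\,[E\gamma_t(U_1)-E\gamma_t(U_0)],$$

where

$$\gamma_t(u)=\frac{E[f(Y_t+u)-f(Y_t)]}u=\int_0^1Ef'(Y_t+vu)\,dv.$$

Thus $\gamma_t''(u)=\int_0^1v^2Ef'''(Y_t+vu)\,dv$. If $f'''\le0$, then $\gamma_t$ is concave, and so $Ef(X^1_1)\le Ef(X^0_1)$. In general, with $M=\sup|f'''|$, both functions $Mu^2/6\pm\gamma_t$ are convex. Hence

$$|Ef(X^1_1)-Ef(X^0_1)|\le\frac{mM}6\,(EU_1^2-EU_0^2).$$

The constant $U=h_0$ gives the depth $h_0N_k$, and the exponential $U=h_0G_1$ gives $h_0G_k$. Jensen's inequality gives $h_0\preceq U$ for every topography, and regularity means $U\preceq h_0G_1$. This proves Eq. 9. Equation 10 follows because $2h_0^2-EU^2\le h_0^2$.

To approach the upper bound, take identical mounds $g=2^{1/n}h_0\exp(-|\mathbf y/r|^{2n})$, and choose $\lambda$ to give mean $m$. Here $W=\exp(-G_{1/n})$, which has a nondecreasing density on $(0,1)$ and mean $2^{-1/n}$. These topographies are therefore regular and have $EU=h_0$. As $n\to\infty$, $U\to h_0$, so $h\to h_0N_k$ in distribution by Eq. 3. The variance is fixed, so $\langle f(h)\rangle$ converges as well.

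## S2. Heat conduction

### S2.1. Proof of Eqs. 13 and 14

The minimizer for a large square is admissible on each subsquare. So $|\Omega|\Phi_\Omega$ is superadditive, and by stationarity the limit $\Phi$ exists and equals $\sup_\Omega\langle\Phi_\Omega\rangle$.

Let $\theta_0$ be the solution with purely vertical flow, so that $K\partial_z\theta_0=j$. Any admissible $\theta$ equals $\theta_0+\vartheta$, with $\vartheta=0$ on the top and bottom. The cross term $j\int\partial_z\vartheta\,dz$ vanishes, and therefore

$$|\Omega|\Phi_\Omega=\int_\Omega j\,d\mathbf x+\min_\theta\mathcal E,\qquad\mathcal E=\iint K\big[|\nabla\theta|^2+(\partial_z\vartheta)^2\big].$$

Since $\mathcal E\ge0$, we have $\Phi\ge\Phi_v$, which is Rayleigh's classical bound.

Differentiating $\theta_0(\mathbf x,Z_\theta)=\theta$ gives $\nabla\theta_0=-(j/K)\nabla Z_\theta$, while $dz=(K/j)\,d\theta$. Hence $D=\langle\int K|\nabla\theta_0|^2dz\rangle$, and the choice $\vartheta=0$ gives $\Phi\le\Phi_v+D$.

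The remaining bound uses the complementary-energy idea of Prager and Synge [15]. Define the horizontal vector field $\mathbf A$ and the number $D_2$ by

$$\mathbf A=\int_{z_i}^zK\nabla\theta_0\,dz',\qquad D_2=\Big\langle\int\frac{(\nabla\cdot\mathbf A)^2}K\,dz\Big\rangle.\tag{S3}$$

Assume that the three surfaces are $C^2$, and that $D_2$ and $\langle\int|\mathbf A|^2K^{-1}dz\rangle$ are finite. Then $\mathbf A$ is locally Lipschitz. Let $\chi(\mathbf x)$ be the smaller of 1 and the distance to $\partial\Omega$. Because $\chi$ vanishes on the sides and $\vartheta$ on the top and bottom, two integrations by parts give

$$\iint\chi K\nabla\theta_0\cdot\nabla\vartheta=\iint\partial_z(\chi\mathbf A)\cdot\nabla\vartheta=\iint\nabla\cdot(\chi\mathbf A)\,\partial_z\vartheta.$$

This holds for smooth $\vartheta$, and by density for every $\vartheta$ of finite energy. Substituting $\nabla\vartheta=\nabla\theta-\nabla\theta_0$ yields

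$$\iint\chi K|\nabla\theta_0|^2=\iint\chi K\nabla\theta_0\cdot\nabla\theta-\iint\nabla\cdot(\chi\mathbf A)\,\partial_z\vartheta.$$

Take $\theta$ to be the minimizer, average over topographies, and apply the Cauchy–Schwarz inequality:

$$\Big\langle\iint\chi K|\nabla\theta_0|^2\Big\rangle^2\le\Big\langle\iint\Big[\chi^2K|\nabla\theta_0|^2+\frac{(\nabla\cdot(\chi\mathbf A))^2}K\Big]\Big\rangle\,\langle\mathcal E\rangle.$$

Divide by $|\Omega|^2$ and let $\Omega$ grow. The strip where $\chi\ne1$ has vanishing relative area, so $D^2\le(D+D_2)(\Phi-\Phi_v)$. This proves Eq. 13.

On flat ice, $\nabla Z_\theta=\theta\nabla h/\kappa$ for $\theta<j$ and $\nabla Z_\theta=\theta\nabla h$ for $\theta>j$. Integrating over $\theta$ gives Eq. 14.

### S2.2. Proof of Eqs. 15 and 16

Expand $|\nabla h|^2$ as a double sum over mounds. The Mecke formula [6] evaluates the mean of a sum over one Poisson point, or over two distinct points, by adding those points to the process and integrating against the intensity. It gives

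$$\langle|\nabla h|^2e^{-th}\rangle=\langle e^{-th}\rangle\Big[\lambda E\!\int|\nabla g|^2e^{-tg}d\mathbf y+\Big|\lambda E\!\int e^{-tg}\nabla g\,d\mathbf y\Big|^2\Big].$$

The last integrand is the gradient of the integrable function $(1-e^{-tg})/t$, or of $g$ when $t=0$, so its integral vanishes. For $t\ge0$ we obtain

$$\langle|\nabla h|^2e^{-th}\rangle=\langle e^{-th}\rangle\,\lambda E\!\int|\nabla g|^2e^{-tg}d\mathbf y\;\le\;s^2\langle e^{-th}\rangle.\tag{S4}$$

The powers of $j$ are positive mixtures of exponentials:

$$j^n=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{-t}e^{-t\eta h/m}\,dt.\tag{S5}$$

Hence $\langle|\nabla h|^2j^n\rangle\le s^2\langle j^n\rangle$. The function $j^n$ has a negative third derivative in $h$. So Eq. 9 gives $\langle j^n\rangle\le J_n$ for every topography, and $\langle j\rangle\ge\Phi_\Gamma$ for regular ones. Inserting these in Eqs. 13 and 14 proves Eq. 15.

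For Eq. 16, take $\theta$ linear in $z$ within each layer, with a constant value $\tau$ at the snow–ice interface. In the snow, $|\nabla\theta|=(1-\tau)z|\nabla h|/h^2$, with $z$ measured from the interface. Equation 11 gives

$$\Phi\le\tau^2+(1-\tau)^2\,\frac m\eta\Big\langle\frac{1+|\nabla h|^2/3}h\Big\rangle.$$

Integrating Eq. S4 over $t$ gives $\langle|\nabla h|^2/h\rangle\le s^2\langle1/h\rangle$. Minimizing over $\tau$ proves Eq. 16.

It remains to prove the sharpness claims for Eq. 15. For the upper bound, take the flat-topped mounds of section S1.4. Let $r\to\infty$, which sends $s\to0$, and then let $n\to\infty$. Then $\Phi\to J_1$.

For the lower bound, let $h=h_1+h_2$ be a sum of two independent topographies of Gaussian mounds. Both have exponential heights of mean $h_0$. Their radii are fixed at $r_1$ and $r_2$, and their means are $\nu m$ and $(1-\nu)m$. By section S1.2, $h$ is regular, has distribution $F_\Gamma$, and has slope and correlation function

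$$s^2=\sigma^2\Big(\frac\nu{r_1^2}+\frac{1-\nu}{r_2^2}\Big),\qquad C(l)=\nu e^{-l^2/4r_1^2}+(1-\nu)e^{-l^2/4r_2^2}.\tag{S6}$$

Let $\nu\to1$ and $r_1\to\infty$, and choose $r_2$ to hold $s$ fixed. Adding snow cannot raise the flux, since a trial function can be extended upward by 1. Hence $\Phi[h]\le\Phi[h_1]$, and $\Phi[h_1]\to\Phi_\Gamma$ by Eqs. 13 and 14.

### S2.3. Proof of Eqs. 17 and 18

For a Gaussian mound, the substitution $v=g/a$ gives

$$\int|\nabla g|^2e^{-tg/h_m}d\mathbf y=4\pi a^2\int_0^1v\ln(1/v)\,e^{-tav/h_m}dv.$$

In the "snow dune" model, $a/h_m$ is exponential with mean 1. Averaging over $a$ and dividing by the value at $t=0$ gives

$$4\int_0^1\frac{v\ln(1/v)}{(1+tv)^3}\,dv=2\int_0^1\frac{v\,dv}{(1+tv)^2}=V(t).$$

Equations 14, S4 and S5 now give Eq. 17.

We next check the conditions attached to Eq. S3. The surface $h$ is almost surely smooth. On flat ice, $\theta_0=j\zeta$, where $\zeta\in[0,R]$ is the resistance measured from the ice bottom. Then $\mathbf A=\frac12K^2(\zeta^2-1)\nabla j$ and $dz=K\,d\zeta$, so

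$$D_2\le\Big\langle(\nabla^2j)^2\Big(\frac2{15}+\frac{\kappa^4R^5}{20}\Big)\Big\rangle,\qquad\nabla^2j=-j^2\nabla^2R+2j^3|\nabla R|^2.$$

Both required averages are therefore bounded by a constant times

$$\big\langle(1+h)\big[(\nabla^2h)^2+|\nabla h|^2\big]+|\nabla h|^4\big\rangle.$$

By the Mecke formula, this is bounded by a polynomial in the integrals $\lambda E\int g^{n_0}|\nabla g|^{n_1}|\nabla^2g|^{n_2}d\mathbf y$ with $n_2\le2$. Each is proportional to $Er^{2+n_0-n_2}$, which is finite.

The problem solved in [1] has no horizontal conduction in the snow. Section S2.1 applies to it if $K$ is set to zero in the snow in every horizontal term, including the definition of $\mathbf A$. This gives $D=\langle|\nabla h|^2j^4\rangle/3\kappa^2$. To lowest order in $\Sigma$,

$$D=\frac{\xi_0^2\eta^2\Sigma^2}{36\Lambda^2(1+\eta)^4},\qquad\Phi_h-\Phi_v=\frac{\eta\Sigma^2}{(1+\eta)^3}.$$

Equating their ratio to $(c\Lambda)^{-2}$ gives Eq. 18.

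### S2.4. Proof of Eq. 19

Take $h=h_1+h_2$ as in Eq. S6, with $1/e<\nu<1$. Let $r_2\to0$ along a sequence, and choose $r_1$ so that $C(l_0)=1/e$. Then $r_1$ tends to a finite positive limit.

Realize each $h_i$ as a horizontal rescaling of one fixed random field, and fix a square $\Omega$. Almost surely, $h_1$ converges uniformly on $\Omega$ to a limit $\bar h$ of mean $\nu m$. By the ergodic theorem, for each rational $\varepsilon>0$ the indicator $I_\varepsilon$ of $\{h_2<\varepsilon\}$ almost surely converges weakly in $L^2(\Omega)$ to the constant $\Pr(h_2<\varepsilon)$. This constant is positive because $h_2$ is gamma distributed.

Extend the minimizers of Eq. 11 by 1 above the snow, and set $K=\kappa$ there. Their energies are at most that of bare ice, so they are bounded in the Sobolev space $H^1$ up to any finite height. Choose a subsequence along which $\Phi_\Omega$ tends to its lower limit. By Rellich's theorem, we may assume that the minimizers converge to some $\bar\theta$, weakly in $H^1$ and strongly in $L^2$, up to any finite height.

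In the region $z>\bar h+2\varepsilon$, we eventually have $(1-\theta)I_\varepsilon=0$. One factor converges strongly and the other weakly, so $(1-\bar\theta)\Pr(h_2<\varepsilon)=0$ there. Since $\varepsilon$ is arbitrary, $\bar\theta=1$ above $\bar h$. Thus $\bar\theta$ is admissible for the cover $\bar h$ alone. Lower semicontinuity of the energy gives

$$\liminf\Phi_\Omega[h]\ge\Phi_\Omega[\bar h]\ge\frac1{|\Omega|}\int_\Omega\frac{d\mathbf x}{1+\eta\bar h/m}.$$

Using $\Phi\ge\langle\Phi_\Omega\rangle$, Fatou's lemma and Jensen's inequality, we find $\liminf\Phi\ge1/(1+\nu\eta)$. A diagonal sequence with $\nu\downarrow1/e$ proves Eq. 19.

## S3. Stage I pond evolution

Let $h_*=w+\mu t$, so that $p=F(h_*)$. Equation 20 becomes the autonomous equation

$$\dot h_*=\frac{\mu(1-\epsilon+\epsilon p)-Q(p)}{1-r_s+r_sp}.$$

Separating variables gives Eq. 21, and setting $Q=0$ gives Eq. 22.

Because $\epsilon\le r_s$ and $Q\ge0$, we have $\dot h_*\le\mu(1-\epsilon)/(1-r_s)$. Hence $h_*\le\omega m$. For $u\ge0$, Markov's inequality and the upper bound in Eq. 9 give

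$$p\le\Pr(h\le\omega m)\le e^{uk\omega}\langle e^{-uh/h_0}\rangle\le\exp\big[k(u\omega-1+e^{-u})\big].$$

The choice $u=-\ln\omega$ proves Eq. 23.

## References

1. P. Popović, J. Finkel, M. C. Silber and D. S. Abbot, *Snow topography on undeformed Arctic sea ice captured by an idealized "snow dune" model*, arXiv:2203.03760.
2. R. D. C. Mallett et al., *Sub-kilometre scale distribution of snow depth on Arctic sea ice from Soviet drifting stations*, J. Glaciol. 68 (2022).
3. L. Huang et al., *Snow depth distributions on sea ice of different ages and thicknesses from regional field campaigns*, The Cryosphere 20, 2825 (2026).
4. L. Zampieri, D. Clemens-Sewall, A. Sledd, N. Hutter and M. Holland, *Modeling the winter heat conduction through the sea ice system during MOSAiC*, Geophys. Res. Lett. 51 (2024).
5. D. Clemens-Sewall, C. Polashenski, D. Perovich and M. A. Webster, *The importance of sub-meter-scale snow roughness on conductive heat flux of Arctic sea ice*, J. Glaciol. (2024).
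6. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
7. B. Arras and C. Houdré, *On Stein's method for infinitely divisible laws with finite first moment*, arXiv:1712.10051.
8. L. Bondesson, *On simulation from infinitely divisible distributions*, Adv. Appl. Probab. 14, 855 (1982).
9. A. M. Iksanov and Z. J. Jurek, *Shot noise distributions and selfdecomposability*, arXiv:math/0111069.
10. C. Polashenski, D. Perovich and Z. Courville, *The mechanisms of sea ice melt pond formation and evolution*, J. Geophys. Res. 117, C01001 (2012).
11. C. D. Fosco, F. C. Lombardo and F. D. Mazzitelli, *An improved proximity force approximation for electrostatics*, arXiv:1201.4783.
12. S. Karlin and A. Novikoff, *Generalized convex inequalities*, Pacific J. Math. 13, 1251 (1963).
13. M. Denuit, C. Lefèvre and M. Shaked, *The s-convex orders among real random variables, with applications*, Math. Inequal. Appl. 1, 585 (1998).
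14. J. Bergenthum and L. Rüschendorf, *Comparison of semimartingales and Lévy processes*, Ann. Probab. 35, 228 (2007).
15. W. Prager and J. L. Synge, *Approximations in elasticity based on the concept of function space*, Quart. Appl. Math. 5, 241 (1947).
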